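# The Minimax Risk of Smooth Classification and Regression for Every Training and Test Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaptive nearest neighbor rules are known to be minimax optimal over classes of feature distributions described by tail exponents and mass conditions. We determine the minimax risk for each individual distribution. The regression function is Hölder of any order $s>0$. The training and test features have arbitrary, possibly different, distributions on $\mathbb R^d$. Up to constants depending only on $s$ and $d$, the minimax mean squared error equals the integral of the pointwise minimax errors against the test distribution. The reason is that a single prior is least favorable at all points at once. We obtain the corresponding result for classification, with and without a margin condition. When the training and test distributions coincide, the risks have explicit formulas, and a rule that sees only the labeled sample attains them for every distribution, with no logarithmic loss.

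**Index Terms.** Minimax risk, nearest neighbors, classification, regression, covariate shift.

## I. Introduction

A nonparametric method predicts the label at a point from the training labels around it. Its accuracy therefore depends on where the training features lie and where predictions are requested. Two questions arise. How does the smallest achievable risk depend on these two distributions? Can it be achieved without knowing them?

When both distributions have the same density, bounded away from zero on a regular support, the answers are classical [2], [3]. For densities with tails, the number of neighbors has to vary with the test point. Gadat, Klein and Marteau [4] chose it using the true density, and Cannings, Berrett and Samworth [5] chose it using unlabeled data. Zhao and Lai [1] showed that the labeled sample suffices. They assume second order smoothness of ball averages, a minimum mass condition and two tail conditions, and their rule is optimal in the worst case over a class of distributions.

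When the two distributions differ, several quantities have been proposed to measure the difficulty. They include the transfer exponent [6], tail exponents of a lower density [7], an integrated inverse ball mass [8] and the transfer function [9]. These results concern smoothness at most one, and their lower bounds hold for the hardest pair in a class. Higher smoothness has been treated for special geometries; see [10] and the references in [9]. Results for individual designs are available for weighted uniform loss on an interval under regularity conditions [11], [12], for ellipsoidal function classes [13], and for noiseless recovery with error measured against Lebesgue measure [14].

Smoothness above one brings a new difficulty. Information about derivatives can be carried over long distances, so the risk depends on the shape of the training distribution as well as on the masses of balls. Lower bounds built from rescaled copies of one bump function can then have the wrong order.

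In this paper we remove all assumptions on the two distributions. Let $\mathcal H$ be the unit Hölder ball of order $s$. For $N$ training features drawn from $\mu$ and a test distribution $\nu$, we prove

$$
\inf_{\hat\eta}\sup_{\eta\in\mathcal H}\mathbb E\int(\hat\eta-\eta)^2\,d\nu\ \asymp\ \int\varepsilon^2\,d\nu,\qquad 
\varepsilon(x)=\max\Big\{g(x):g\in\mathcal H,\ N\!\int g^2d\mu\le1\Big\},
$$

with constants depending only on $s$ and $d$. The result also covers fixed designs and samples pooled from several sources. Our contributions are as follows.

Firstly, we construct one prior under which every estimator errs by order $\varepsilon(x)$, with probability bounded below, at every $x$. The role of $\varepsilon(x)$ at a single point is known [15], [16], but the hardest alternative there depends on the point. Such alternatives cannot be combined for a general convex class. Over an $L^2$ Sobolev ball, for instance, the integrated risk is polynomially smaller than the pointwise risk. We show that for Hölder balls they can always be combined. The proof borrows from work on Whitney's extension problem [20]–[22] the use of convex sets of Taylor jets, and the idea that such a set changes character at only boundedly many scales.

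Secondly, we use this construction to determine the minimax risk of regression under every power loss, and of classification with and without a margin condition.

Thirdly, for $\nu=\mu$ we express these risks through masses of balls and cubes, and attain them from the labeled sample alone. Thus the conclusion of [1], that neither the density nor unlabeled data is needed, holds over Hölder balls of every order and for every feature distribution.

Section II describes the model, the method and the central theorem. Sections III and IV treat classification and regression. Section V gives examples, and Section VI concludes. Detailed proofs are in the appendices.

## II. Problem Formulation and Proposed Method

We use the maximum norm $\|\cdot\|$ on $\mathbb R^d$, with closed balls $B(x,r)$. Write $s=m+\gamma$, with $m\ge0$ an integer and $0<\gamma\le1$. Let $\|g\|_{C^s}$ be the least $L$ such that

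$$
|\partial^a g|\le L\quad(|a|\le m),\qquad |\partial^ag(x)-\partial^ag(y)|\le L\|x-y\|^\gamma\quad(|a|=m).
$$

The ball $\mathcal H=\{g:\|g\|_{C^s}\le1\}$ is convex, symmetric, and compact under locally uniform convergence. Put $D=\binom{m+d}{d}$.

We observe independent pairs $(X_i,Y_i)$, $i=1,\dots,N$, where $X_i$ has an arbitrary Borel distribution $\mu_i$ and $\mathbb E[Y_i|X_i]=\eta(X_i)$ for some $\eta\in\mathcal H$. The *training intensity* is $\Lambda=\sum_i\mu_i$. It equals $N\mu$ for an i.i.d. sample, and is a sum of point masses for a fixed design.

In classification, $Y_i\in\{-1,1\}$. The excess risk of a classifier $\hat y$ under a test distribution $\pi$ is

$$
R-R^*=\mathbb E\int|\eta|\,\mathbf 1(\hat y\ne\operatorname{sign}\eta)\,d\pi,\qquad \operatorname{sign}0=1.
$$

In regression, $Y_i=\eta(X_i)+\xi_i$ with independent standard normal noise, and $R-R^*=\mathbb E\int(\hat\eta-\eta)^2d\pi$. The upper bounds use only

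$$
\mathbb E\big[e^{u(Y_i-\eta(X_i))}\,\big|\,X_i\big]\le e^{u^2/2},\qquad u\in\mathbb R,\tag{1}
$$

which holds in both models.

Constants in $\lesssim$ and $\asymp$ depend only on $s$, $d$ and, where they occur, the parameters $p,\alpha,C_a,C_b$ introduced below. Outside the examples, they never depend on a feature distribution. All theorems hold for every $N\ge1$.

### A. The oracle rule

For a finite measure $\Lambda$, define

$$
K_\Lambda=\Big\{g\in\mathcal H:\int g^2d\Lambda\le1\Big\},\qquad \varepsilon_\Lambda(x)=\max_{g\in K_\Lambda}g(x).\tag{2}
$$

The function $\varepsilon_\Lambda$ is continuous, with values in $(0,1]$. It is the modulus of continuity of [15], [16] for evaluation at $x$. Choose a measurable family of maximizers

$$
g_x\in\arg\max_{g\in\mathcal H}\Big\{g(x)-\frac{\varepsilon_\Lambda(x)}2\int g^2d\Lambda\Big\},
\qquad\text{and set}\qquad
\hat\eta_\Lambda(x)=\varepsilon_\Lambda(x)\sum_{i=1}^Ng_x(X_i)Y_i.\tag{3}
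$$

The associated classifier is $\operatorname{sign}\hat\eta_\Lambda$. Neither rule depends on the test distribution.

### B. Proposed adaptive method

The adaptive rule is (3) with $\Lambda$ replaced by the counting measure $\hat\Lambda$ of $X_1,\dots,X_N$. Write $\hat\varepsilon=\varepsilon_{\hat\Lambda}$. The only inputs are the labeled sample and $s$.

For $s\le1$ one can take $g_x(y)=(t-\|y-x\|^s)_+$ for a suitable $t$. This gives a weighted nearest neighbor rule with a data dependent number of neighbors, similar to that of [19]. For $s>1$, the weights may be negative and respond to the arrangement of the neighbors. Optimizing linear weights for the observed design is an established idea [16]–[18]. Our contribution is the optimality theory.

### C. Simultaneous optimality at all points

**Theorem 1.** *There is $c=c(s,d)>0$ such that the following holds in both models, for every training intensity $\Lambda$.*

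*(a) For all $\eta\in\mathcal H$ and $x\in\mathbb R^d$,*
$$
\mathbb E\exp\big(|\hat\eta_\Lambda(x)-\eta(x)|/\varepsilon_\Lambda(x)\big)\le2e^4.
$$

*(b) There is a prior on $\mathcal H$, depending only on $\Lambda$, under which every classifier $\hat y$ satisfies*
$$
\mathrm P\big(\hat y(x)\ne\operatorname{sign}\eta(x),\ |\eta(x)|\ge c\,\varepsilon_\Lambda(x)\big)\ge c\qquad\text{for every }x\in\mathbb R^d.
$$

Conditioning on the features turns the sample into a fixed design. Hence (a) also holds for the adaptive rule, conditionally on the features, with $\hat\varepsilon$ in place of $\varepsilon_\Lambda$.

Part (a) follows from convex duality. Part (b) rests on the following statement, which is the main step of the paper.

**Theorem 2.** *There are $M\in\mathbb N$ and $c_0>0$, depending only on $s$ and $d$, with this property. For every finite measure $\Lambda$, there are countable families $G_1,\dots,G_M\subset K_\Lambda$ such that the functions within each family have pairwise disjoint compact supports, and*
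$$
\max_{g\in G_1\cup\dots\cup G_M}|g(x)|\ge c_0\,\varepsilon_\Lambda(x)\qquad\text{for every }x\in\mathbb R^d.
$$

*Proof.* (Outline) The jets at $x$ of functions in $K_\Lambda$ form a convex body in $\mathbb R^D$. Measured at scale $\delta$, each of its $D$ widths grows geometrically as $\delta$ decreases, and so crosses a fixed threshold once. The cubes on which a crossing occurs have bounded overlap. On each of them we take a finite net of the functions in $K_\Lambda$ supported nearby. An induction over the $D$ crossings shows that the jets of these net functions generate the whole body.

For Theorem 1(b), we pick one family at random and give its members independent signs. The details are in Appendices A and B. ∎

## III. Classification

For a single test distribution, a margin condition can make the problem trivial. At a point mass, for example, it forces $\eta$ to be zero or bounded away from zero. We therefore let the test distribution vary below an arbitrary envelope.

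**Assumption 1.** Fix a probability measure $\nu$ and constants $\alpha>0$, $C_a>0$, $C_b\ge1$. The function $\eta\in\mathcal H$ and the test distribution $\pi$ satisfy:

(a) $\pi(0<|\eta|\le t)\le C_at^\alpha$ for all $t>0$;

(b) $\pi(F\cap\{\eta\ne0\})\le C_b\,\nu(F)$ for all Borel sets $F$.

Let $\mathcal S(\nu)$ be the set of such pairs $(\eta,\pi)$. Part (a) is the margin condition used in [1], [2]. For $\nu$ uniform on a cube, part (b) is a bounded density condition, as in the mild density assumption of [2]. It places no restriction on $\{\eta=0\}$, which contributes no excess risk.

### A. Minimax convergence rate

**Theorem 3.** *For every training intensity $\Lambda$ and every probability measure $\nu$, the following hold.*

*(a) With test distribution $\nu$ and no margin condition,*
$$
\inf_{\hat y}\sup_{\eta\in\mathcal H}(R-R^*)\asymp\int\varepsilon_\Lambda\,d\nu.
$$

*(b) Under Assumption 1,*
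$$
\inf_{\hat y}\sup_{(\eta,\pi)\in\mathcal S(\nu)}(R-R^*)\asymp\int_0^1\min\{t^\alpha,\ \nu(\varepsilon_\Lambda>t)\}\,dt.
$$

*Both rates are attained by $\operatorname{sign}\hat\eta_\Lambda$. The lower bounds hold even if the classifier is given all feature distributions.*

*Proof.* (Outline) By Theorem 1(a), errors are exponentially unlikely where $|\eta|$ is much larger than $\varepsilon_\Lambda$. For the lower bound in (b), we put as much test mass on each level set of $\varepsilon_\Lambda$ as the margin condition allows, and apply Theorem 2. See Appendix C. ∎

### B. Convergence rate of the proposed adaptive classifier

For a fixed design, the adaptive and oracle rules coincide. Theorem 3 therefore shows that the adaptive classifier is optimal conditionally on any observed features. Without covariate shift, it also matches, unconditionally, a classifier that knows the feature distribution.

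Below, $\delta$ ranges over $1,\frac12,\frac14,\dots$, and $\mathcal Q_\delta$ is the grid of half-open dyadic cubes of side $\delta$. For a measure $\mu$ of mass at most one, define

$$
r_\mu(x)=\min\big(\{r>0:Nr^{2s}\mu(B(x,r))\ge1\}\cup\{1\}\big),\qquad
\Psi_\mu(\delta)=\sum_{Q\in\mathcal Q_\delta}\min\Big\{\mu(Q),\frac1{N\delta^{2s}}\Big\}.
$$

The radius $r_\mu$ balances bias and variance. It is a version of the spread function of [11], [12], without the logarithm.

**Theorem 4.** *Suppose the training features are i.i.d. from the test distribution, and let $\mu$ be any probability measure.*

*(a) With feature distribution $\mu$ and no margin condition,*
$$
\inf_{\hat y}\sup_{\eta\in\mathcal H}(R-R^*)\asymp\int r_\mu^s\,d\mu.
$$

*(b) Under Assumption 1 with envelope $\mu$,*
$$
\inf_{\hat y}\sup_{(\eta,\pi)\in\mathcal S(\mu)}(R-R^*)\asymp\sum_\delta\delta^s\min\{\delta^{s\alpha},\Psi_\mu(\delta)\}.
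$$

*Both rates are attained by the adaptive classifier, which uses none of $\mu,\alpha,C_a,C_b$. The lower bounds hold even if the feature distribution is known.*

*Proof.* (Outline) In a cube of side $\delta$, all but $O(\delta^{-2s})$ sample points can be predicted from the others to accuracy $O(\delta^s)$, however the points are arranged. Exchangeability transfers this to the test point. For the lower bound in (b), we thin $\mu$ at the scale where the two terms of the minimum meet. See Appendix D. ∎

## IV. Regression

### A. Minimax convergence rate

**Theorem 5.** *For every training intensity $\Lambda$, every test distribution $\nu$ and every $p>0$,*
$$
\inf_{\hat\eta}\sup_{\eta\in\mathcal H}\mathbb E\int|\hat\eta-\eta|^p\,d\nu\asymp\int\varepsilon_\Lambda^p\,d\nu.
$$
*The rule $\hat\eta_\Lambda$ attains this rate for all $\nu$ and $p$ simultaneously.*

*Proof.* Theorem 1(a) gives $\mathbb E|\hat\eta_\Lambda(x)-\eta(x)|^p\lesssim\varepsilon_\Lambda(x)^p$. For an arbitrary estimator $\hat\eta$, apply Theorem 1(b) to $\operatorname{sign}\hat\eta$. A wrong sign implies $|\hat\eta(x)-\eta(x)|\ge|\eta(x)|$, so the Bayes risk at $x$ is at least $c^{1+p}\varepsilon_\Lambda(x)^p$. The prior does not depend on $x$, so both bounds can be integrated against $\nu$. ∎

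Taking $\nu$ to be a point mass identifies $\varepsilon_\Lambda(x)^p$ as the order of the pointwise minimax risk. Thus the global minimax risk is the integral of the pointwise ones, up to constants. In particular, knowing the test distribution never improves the rate.

### B. Convergence rate of the proposed adaptive regression

**Theorem 6.** *Let the training features be i.i.d. from an arbitrary $\mu$, which is also the test distribution. Then*
$$
\sup_{\eta\in\mathcal H}\mathbb E\int(\hat\eta_{\hat\Lambda}-\eta)^2d\mu\ \asymp\ \inf_{\hat\eta}\sup_{\eta\in\mathcal H}\mathbb E\int(\hat\eta-\eta)^2d\mu\ \asymp\ \int r_\mu^{2s}\,d\mu,
$$
*where the infimum includes estimators that know $\mu$.*

*Proof.* (Outline) For $s>1$, the value $\hat\varepsilon(x)$ can be much larger than $r_\mu(x)^s$. We show that this does not affect the mean square. We build $O(N\int r_\mu^{2s}d\mu)$ cells on which every $g\in\mathcal H$ is within $O(r_\mu^s)$ of a polynomial. The leverages in each cell sum to at most $D$. See Appendix E. ∎

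## V. Examples

Put $\lambda=s/(2s+d)$. Constants in this section may also depend on those in the stated hypotheses.

**Example 1 (heavy tails).** Assume only that $\mu(\|x\|>T)\lesssim T^{-\tau}$, and let $\beta=\tau/(\tau+d)$. Splitting the cubes at radius $T\ge1$ gives $\Psi_\mu(\delta)\lesssim T^d/(N\delta^{2s+d})+T^{-\tau}$. Also, a cube of side $\delta$ containing a point with $r_\mu>\delta$ has mass below $1/(N\delta^{2s})$. Hence

$$
\mu(r_\mu>\delta)\le\Psi_\mu(\delta)\lesssim\min\{1,(N\delta^{2s+d})^{-\beta}\}.
$$

By Theorems 4(b) and 6, the adaptive rule has the following rates.

| Problem | Rate | Extra factor $\ln N$ when |
|---|---|---|
| Classification | $N^{-\min\{\beta,\ \lambda\beta(\alpha+1)/(\lambda\alpha+\beta)\}}$ | $\beta=\lambda$ |
| Regression | $N^{-\min\{\beta,\ 2\lambda\}}$ | $\beta=2\lambda$ |

For $s=2$, these are the rates of [1] for $\beta<1$. Here they hold under Hölder smoothness, with no density or minimum mass condition. If $\mu$ has density of order $(1+\|x\|)^{-d-\tau}$, the three displayed quantities have the same order for $\delta<1$. The rates are then exact, including the logarithms.

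**Example 2 (two samples).** Suppose $\Lambda$ has a density $f$ with $f(y)\asymp f(x)$ whenever $\|x-y\|\le1$. Taylor's formula and the equivalence of norms on polynomials give $|g(x)|\lesssim h^s+(f(x)h^d)^{-1/2}$ for $g\in K_\Lambda$ and $h\le1$. A bump of the optimal width gives the converse, so $\varepsilon_\Lambda\asymp\min\{1,f^{-\lambda}\}$. With $N_1$ and $N_2$ observations from two such densities $f_1$ and $f_2$, the minimax mean squared error is therefore of order

$$
\int\min\{1,(N_1f_1+N_2f_2)^{-2\lambda}\}\,d\nu.
$$

This holds for each such pair and each $s$. The corresponding bounds in [9] cover $s\le1$ and match over classes, up to logarithms.

**Example 3 (a thin training set).** Let $s=d=2$, and let $\mu$ be uniform on $[-1,1]\times[-w,w]$. At $x=(x_1,y)$ with $|x_1|\le\frac12$ and $2w\le y\le1$,

$$
\varepsilon_{N\mu}(x)\asymp N^{-2/5}+y^2+yH,\qquad H=\min\{1,(Nw^2)^{-1/3}\}.
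$$

For the upper bound, write $g(u,z)=a(u)+b(u)z+O(z^2)$ for $g\in K_{N\mu}$. On a window $|u-x_1|\le h\le\frac12$, the average of $a^2+w^2b^2$ is $O(1/(Nh)+w^4)$. Hence

$$
|a(x_1)|\lesssim h^2+(Nh)^{-1/2}+w^2,\qquad |b(x_1)|\lesssim\min\{1,\ h+(Nhw^2)^{-1/2}+w\}.
$$

Now optimize $h$ separately in the two bounds.

For the lower bound, bumps at $x$ of radii $N^{-1/5}$ and $y/2$ give the first two terms. The third matters only when $y\le H$. It comes from the function $zH$ multiplied by a cutoff of radius $2H$ around $(x_1,0)$.

Take $w=N^{-1/4}$, and let $\nu$ be uniform on the segment $|x_1|\le\frac12$, $y=N^{-1/5}$. The minimax risk is of order $N^{-11/15}$, whereas $\int r_\mu^4\,d\nu\asymp N^{-4/5}$. So the ball mass formula of Theorem 6 fails under covariate shift, and the modulus (2) is needed.

## VI. Conclusion

We have determined the minimax risk over Hölder balls of every order for arbitrary training and test distributions. One linear rule and one prior are optimal, up to constants, at all points simultaneously. Without covariate shift, the labeled sample alone achieves the risk available when the feature distribution is known.

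Three limitations remain. The smoothness $s$ is assumed known. The constants in Theorem 2 grow very quickly with $s$ and $d$. Under covariate shift with an unknown random design, the adaptive rule is proved optimal conditionally on the features, and we do not claim that it matches the rule that knows $\Lambda$.

## Appendix A. Proof of Theorem 2: Boundedly Many Disjoint Families

Write $K=K_\Lambda$. For a dyadic cube $Q$ of side $\delta\le1$, let $3Q$ be the closed concentric cube of side $3\delta$. Let $K_Q$ be the set of $g\in K$ supported in $3Q$. For a coefficient vector $c$, $|c|$ is the Euclidean norm.

**Step 1: jets.** Let $J_xg=(\partial^ag(x))_{|a|\le m}\in\mathbb R^D$. Define Euclidean norms

$$
|v|_\delta=\Big(\sum_{|a|\le m}\delta^{2|a|-2s}v_a^2\Big)^{1/2},
$$

with closed unit balls $U_\delta$. Since $\gamma\le s-|a|\le s$,

$$
\rho^{-\gamma}|v|_\delta\le|v|_{\rho\delta}\le\rho^{-s}|v|_\delta\qquad(0<\rho\le1).\tag{4}
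$$

Taylor's formula gives a constant $C_T\ge1$ such that

$$
|J_xg|_\delta\le C_T\big(|J_yg|_\delta+\|g\|_{C^s}\big)\qquad\text{if }\|x-y\|\le2\delta.\tag{5}
$$

The set $S_x=J_xK$ is compact, convex, symmetric and contained in $\sqrt D\,U_1$. Since $\Lambda$ is finite, $K$ contains a small multiple of every smooth compactly supported function. Hence $S_x$ is a neighborhood of $0$.

There is a constant $C_1\ge1$ such that

$$
S_x\cap U_\delta\subset C_1J_xK_Q\qquad\text{if }x\in Q\in\mathcal Q_\delta.\tag{6}
$$

Indeed, let $g\in K$ and $|J_xg|_\delta\le1$. By (5), $|\partial^ag|\lesssim\delta^{s-|a|}$ on $3Q$. Rescale a fixed smooth cutoff to obtain $0\le\theta\le1$, equal to one near $\bar Q$ and supported in $3Q$. The Leibniz rule gives $\|\theta g\|_{C^s}\lesssim1$. Moreover, $\int(\theta g)^2d\Lambda\le1$ and $J_x(\theta g)=J_xg$. This proves (6).

**Step 2: widths.** For $1\le j\le D$, put

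$$
b_j(x,\delta)=\sup\{b:\ V\cap bU_\delta\subset S_x\text{ for some subspace }V\text{ of dimension }j\}.
$$

Then $b_1\ge\dots\ge b_D>0$, $b_1(x,\delta)=\max_{v\in S_x}|v|_\delta$, and $b_j(x,1)\le\sqrt D$. By (4),

$$
2^\gamma b_j(x,\delta)\le b_j(x,\delta/2)\le2^sb_j(x,\delta).\tag{7}
$$

With $C_0=C_T\sqrt D$, we also have

$$
b_j(x,\delta)\le C_0\big(b_j(y,\delta)+1\big)\qquad\text{if }\|x-y\|\le2\delta.\tag{8}
$$

To prove this, suppose $C_0<b<b_j(x,\delta)$. Choose $g_1,\dots,g_j\in K$ whose jets at $x$ are orthogonal and of length $b$ for $|\cdot|_\delta$. For $c\in\mathbb R^j$, the function $g_c=\sum c_ig_i$ lies in $\sqrt D|c|K$. Thus (5) gives

$$
|J_yg_c|_\delta\ge(b/C_T-\sqrt D)\,|c|.
$$

The map $c\mapsto J_yg_c$ is therefore injective. A vector in its range of norm at most $b/C_0-1$ has $|c|\le1/\sqrt D$, and so belongs to $S_y$. Hence $b_j(y,\delta)\ge b/C_0-1$, which proves (8).

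**Step 3: critical cubes.** Put $A=2C_0>\sqrt D$. Let $\delta_j(x)$ be the largest dyadic $\delta\le1$ with $b_j(x,\delta)\ge A$. By (7), it exists, and

$$
A\le b_j(x,\delta_j(x))<2^sA,\qquad\delta_1(x)\ge\dots\ge\delta_D(x).\tag{9}
$$

Call a dyadic cube $Q$ *critical* if its side is $\delta_j(x)$ for some $x\in Q$ and some $j$. If $Q$ is critical with side $\delta$ and $y\in3Q$, then (8) and (9) give

$$
1\le b_j(y,\delta)\le C_0(2^sA+1).
$$

For fixed $y$ and $j$, (7) allows this for only boundedly many $\delta$. At each scale, $y$ lies in at most $4^d$ cubes $3Q$. Hence every point lies in at most $M_0=M_0(s,d)$ tripled critical cubes.

If two closed axis-parallel cubes meet, the larger contains a vertex of the smaller. So each tripled critical cube meets at most $2^dM_0$ others of at least its size. Color the critical cubes greedily, one scale at a time, starting with the largest scale. This uses at most $2^dM_0+1$ colors, and cubes of the same color have disjoint triples.

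**Step 4: the families.** Define constants, depending only on $s$ and $d$, by $R_1=2^sA$ and

$$
T_j=(1+2C_1)R_j,\qquad T_j'=2^sAD(1+T_j),\qquad R_{j+1}=\max\{5\sqrt D\,T_j,\ (4T_j')^{s/\gamma}\}.
$$

Set $\zeta=1/(4\sqrt D\,R_D)$.

Let $Q$ have side $\delta$ and center $z$. For $g\in K_Q$, the function $u\mapsto\delta^{-s}g(z+\delta u)$ is supported in $[-\frac32,\frac32]^d$, and its derivatives of order $m$ have $\gamma$-Hölder constant at most one. By the Arzelà–Ascoli theorem, the set of all functions with these two properties is totally bounded in $C^m$. Therefore $K_Q$ contains a $(\zeta/C_1)$-net for the metric $\sup_y|J_y(g-g')|_\delta$, of size bounded in terms of $s$ and $d$.

Choose and enumerate such a net for every critical cube. Group the net functions by the color of their cube and their position in the enumeration. This gives families $G_1,\dots,G_M\subset K$, each with disjoint supports. Let $G$ be their union. At each point, only finitely many members of $G$ have a nonzero jet.

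**Step 5: the families generate all jets.** Fix $x$, and abbreviate $S=S_x$, $\delta_j=\delta_j(x)$ and $U^j=U_{\delta_j}$. Let $E$ be the convex hull of $\{\pm J_xg:g\in G\}$, so that $E\subset S$. The dyadic cube of side $\delta_j$ containing $x$ is critical. Thus (6) gives

$$
S\cap U^j\subset C_1E+\zeta U^j.\tag{10}
$$

We prove by induction on $j$ that

$$
S\subset R_jE+R_jU^j.\tag{11}
$$

For $j=1$, this follows from $b_1(x,\delta_1)<2^sA$.

Assume (11) for some $j\le D$. Write $v\in S$ as $R_je+R_ju$, with $e\in E$ and $u\in U^j$. Then $u=v/R_j-e\in2S$, so (10) applies to $u/2$. Since $R_j\le R_D$, we obtain

$$
S\subset T_jE+\frac1{2\sqrt D}U^j.\tag{12}
$$

Now suppose $j<D$. Because $b_j(x,\delta_j)>1$, the set $S$ contains $j$ vectors that are orthonormal for $|\cdot|_{\delta_j}$. Approximating them by means of (12) gives $e_1,\dots,e_j\in T_jE$ with

$$
\Big|\sum_{i=1}^jc_ie_i\Big|_{\delta_j}\ge\frac{|c|}2\qquad(c\in\mathbb R^j).\tag{13}
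$$

Take any $v\in S$. By (12), $v\in T_jE+e_0$ for some $e_0$ with $|e_0|_{\delta_j}\le\frac12$. All of $e_0,e_1,\dots,e_j$ lie in $(1+T_j)S$.

John's theorem [26] provides a centered ellipsoid $\mathcal E$ with $\mathcal E\subset S\subset\sqrt D\,\mathcal E$. For the norm $|\cdot|_{\delta_{j+1}}$, its $(j+1)$-th longest semiaxis is at most $b_{j+1}(x,\delta_{j+1})<2^sA$. If $W$ is the span of its $j$ longest axes, then

$$
S\subset W+\sqrt D\,2^sA\,U^{j+1}.
$$

Any $j+1$ vectors in $W$ are linearly dependent. Hence there are $t\in\mathbb R$ and $c\in\mathbb R^j$, with $t^2+|c|^2=1$, such that

$$
w=te_0+\sum_{i=1}^jc_ie_i\qquad\text{satisfies}\qquad|w|_{\delta_{j+1}}\le T_j'.
$$

Let $\rho=\delta_{j+1}/\delta_j\le1$.

*Case 1: $\rho^\gamma T_j'\le\frac14$.* By (4), $|w|_{\delta_j}\le\frac14$. Then (13) gives $|c|/2\le|t|/2+1/4$. Since $|c|\ge1-|t|$, it follows that $|t|\ge\frac14$. Solving for $e_0$ gives
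$$
e_0\in4\sqrt D\,T_jE+4T_j'U^{j+1}.
$$

*Case 2: $\rho^\gamma T_j'>\frac14$.* By (4), $|e_0|_{\delta_{j+1}}\le\rho^{-s}\le(4T_j')^{s/\gamma}$.

In both cases, $v\in R_{j+1}E+R_{j+1}U^{j+1}$. This completes the induction.

Finally, $b_D(x,\delta_D)>1$ implies $U^D\subset S$. So (12) with $j=D$ gives $S\subset T_DE+\frac12S$. Maximizing the coordinate of order zero on both sides yields

$$
\varepsilon_\Lambda(x)\le T_D\max_{g\in G}|g(x)|+\tfrac12\varepsilon_\Lambda(x).
$$

The theorem follows with $c_0=1/(2T_D)$. ∎

## Appendix B. Proof of Theorem 1: Simultaneous Optimality

### A. Upper bound

Write $\varepsilon=\varepsilon_\Lambda(x)$ and $q=\int g_x^2d\Lambda$. The first order condition in (3) states that

$$
\eta(x)-\varepsilon\int g_x\eta\,d\Lambda\le g_x(x)-\varepsilon q\qquad(\eta\in\mathcal H).\tag{14}
$$

Take $\eta=0$, and note that $g_x/\max\{1,\sqrt q\}\in K_\Lambda$. This gives $\varepsilon q\le g_x(x)\le\varepsilon\max\{1,\sqrt q\}$. Hence $q\le1$ and $g_x(x)\le\varepsilon$. Applying (14) to $\pm\eta$ shows that the bias of $\hat\eta_\Lambda(x)$ is at most $\varepsilon$ in absolute value.

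For $|u|\le1$, use (1) and the inequality $e^z\le1+z+z^2$, valid for $z\le\frac32$:

$$
\mathbb E[e^{uY_i}|X_i]\le e^{u\eta(X_i)+u^2/2}\le1+u\eta(X_i)+3u^2.
$$

Put $u=\pm g_x(X_i)$, take expectations, and use $1+z\le e^z$ and independence. The centered sum $Z=\sum_i\big(g_x(X_i)Y_i-\mathbb E[g_x(X_i)Y_i]\big)$ then satisfies $\mathbb Ee^{\pm Z}\le e^{3q}\le e^3$. Since $|\hat\eta_\Lambda(x)-\eta(x)|\le\varepsilon(1+|Z|)$, part (a) follows.

### B. Lower bound

We use Assouad's method [25] in the following form.

**Lemma 1.** *Let $G\subset K_\Lambda$ be countable, with disjoint supports. Let $\eta_v=\frac12\sum_{g\in G}v_gg$, with independent uniform signs $v_g$. Then $\eta_v\in\mathcal H$. Suppose the training intensity is at most $\Lambda$ on $\bigcup_{g\in G}\{g\ne0\}$. At each point $x$ of this set, every classifier satisfies $\mathrm P(\hat y(x)\ne\operatorname{sign}\eta_v(x))\ge\frac18$.*

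*Proof.* At any two points, at most two terms of the sum contribute. So finite partial sums lie in $\mathcal H$, and compactness gives $\eta_v\in\mathcal H$.

Let $g(x)\ne0$, and condition on all signs except $v_g$. Given $X_i=y$, the Kullback–Leibler divergence between the two label distributions is $g(y)^2/2$ in regression. In classification it is $a\ln\frac{1+a}{1-a}\le4a^2$, where $a=|g(y)|/2\le\frac12$. In both models, the total divergence is at most $\int g^2d\Lambda\le1$. By Pinsker's inequality, every test of $v_g$ errs with probability at least $(1-2^{-1/2})/2>\frac18$. ∎

Choose $l$ uniformly from $\{1,\dots,M\}$, and draw $\eta_v$ from the family $G_l$ of Theorem 2. For each $x$, at least one value of $l$ gives $|\eta_v(x)|\ge c_0\varepsilon_\Lambda(x)/2$. Part (b) follows with $c=\min\{c_0/2,\,1/(8M)\}$. ∎

## Appendix C. Proof of Theorem 3: Minimax Rate of Classification

### A. Upper bound

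Let $\varepsilon$ denote $\varepsilon_\Lambda$ for the oracle rule, or $\hat\varepsilon$ for the adaptive rule. Let $X\sim\pi$ be independent of the sample. Theorem 1(a) and Markov's inequality give

$$
R-R^*\le2e^4\,\mathbb E\big[|\eta(X)|e^{-|\eta(X)|/\varepsilon(X)}\big]\lesssim\mathbb E\,\varepsilon(X).\tag{15}
$$

For $u\ge0$ and $0<\varepsilon\le1$,

$$
ue^{-u/\varepsilon}\le\sum_{k\ge1}ke^{1-k}\varepsilon\,\mathbf 1(0<u\le k\varepsilon)\le\sum_{k\ge1}2ke^{1-k}\int_0^1\mathbf 1(\varepsilon>t,\ 0<u\le2kt)\,dt.
$$

The last inequality follows by restricting the integral to $t\in[\varepsilon/2,\varepsilon)$. Since $\sum_kk^{1+\alpha}e^{-k}<\infty$, Assumption 1(a) yields

$$
R-R^*\lesssim\int_0^1\min\big\{t^\alpha,\ \mathrm P(\varepsilon(X)>t,\ \eta(X)\ne0)\big\}\,dt.\tag{16}
$$

The two upper bounds follow from (15), (16) and Assumption 1(b).

### B. Lower bound

Part (a) follows by integrating Theorem 1(b). For part (b), we use the next lemma.

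**Lemma 2.** *Let $\Lambda$ be a finite measure. Let $\omega\le\nu$ be a nonzero measure with $\omega(\varepsilon_\Lambda\le t)\lesssim t^\alpha$ for all $t>0$. There are a point $z$ and a distribution $\pi$, with $\pi\le\omega$ off $z$, having the following property. If the training intensity is at most $\Lambda$ off $z$, then every classifier satisfies*
$$
\sup_{\eta:(\eta,\pi)\in\mathcal S(\nu)}(R-R^*)\gtrsim\int\varepsilon_\Lambda\,d\omega.
$$

*Proof.* By Theorem 2, for some $l$ the set $F=\{x:\max_{g\in G_l}|g(x)|\ge c_0\varepsilon_\Lambda(x)\}$ satisfies $\int_F\varepsilon_\Lambda d\omega\ge M^{-1}\int\varepsilon_\Lambda d\omega$. Form $\eta_v$ from $G_l$ as in Lemma 1.

Let $z$ be a boundary point of the support of a nonzero member of $G_l$. That function vanishes at $z$ by continuity, and the others vanish there by disjointness. For a constant $0<\kappa\le1$, let $\pi$ be $\kappa\,\omega|_F$ plus an atom at $z$ carrying the remaining mass.

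Assumption 1(b) holds because $\eta_v(z)=0$. On $F$ we have $|\eta_v|\ge c_0\varepsilon_\Lambda/2$. Therefore

$$
\pi(0<|\eta_v|\le t)\le\kappa\,\omega(\varepsilon_\Lambda\le2t/c_0)\le C_at^\alpha
$$

if $\kappa$ is small enough. By Lemma 1, the excess risk averaged over $v$ is at least $(\kappa c_0/16)\int_F\varepsilon_\Lambda d\omega$. ∎

For $k\ge0$, let $F_k=\{2^{-k-1}<\varepsilon_\Lambda\le2^{-k}\}$ and $a_k=\min\{2^{-k\alpha},\nu(F_k)\}$. Obtain $\omega\le\nu$ by rescaling each $\nu|_{F_k}$ to have mass $a_k$. Summing a geometric series gives $\omega(\varepsilon_\Lambda\le t)\lesssim t^\alpha$. Moreover,

$$
\min\{t^\alpha,\nu(\varepsilon_\Lambda>t)\}\le\sum_{k:\,2^{-k}>t}a_k.
$$

The integral of the right side over $(0,1)$ is $\sum_k2^{-k}a_k\le2\int\varepsilon_\Lambda d\omega$. Lemma 2 completes the proof. It uses a single $\pi$, so revealing $\pi$ does not affect the bound. ∎

## Appendix D. Proof of Theorem 4: Convergence Rate of the Adaptive Classifier

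We use Lemmas 3–5 of Appendix F.

### A. Upper bound

Sum Lemma 5 over the cubes of side $\delta$, and use Assumption 1(b) on each cube. This gives

$$
\mathrm P\big(\hat\varepsilon(X)>C_2\delta^s,\ \eta(X)\ne0\big)\lesssim\Psi_\mu(\delta).
$$

Splitting (16) over the intervals $[C_2\delta^s,C_2(2\delta)^s)$ proves the upper bound in (b).

When $\pi=\mu$, the same estimate holds without the condition $\eta(X)\ne0$. By (15), Lemma 4 and Lemma 3, the adaptive classifier satisfies

$$
R-R^*\lesssim\sum_\delta\delta^s\Psi_\mu(\delta)\lesssim\int r_\mu^s\,d\mu\lesssim\int\varepsilon_{N\mu}\,d\mu.
$$

Theorem 3(a) bounds the minimax risk from below by the last integral. This proves all of (a).

### B. Lower bound

We have $\Psi_\mu(1)\le1$, and $\Psi_\mu(\delta)=1$ for small $\delta$. Hence there is a smallest dyadic $\delta_*\le1$ with $\Psi_\mu(\delta_*)\le\delta_*^{s\alpha}$. The definition of $\Psi_\mu$ gives $\Psi_\mu(\delta/2)\le2^{d+2s}\Psi_\mu(\delta)$. By minimality, $\delta_*^{s\alpha}\lesssim\Psi_\mu(\delta_*)$. Consequently,

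$$
\sum_\delta\delta^s\min\{\delta^{s\alpha},\Psi_\mu(\delta)\}\lesssim\sum_{\delta\ge\delta_*}\delta^s\Psi_\mu(\delta).\tag{17}
$$

Obtain $\omega\le\mu$ by rescaling $\mu$ on each $Q\in\mathcal Q_{\delta_*}$ to have mass $\min\{\mu(Q),1/(N\delta_*^{2s})\}$. Then $\Psi_\omega(\delta)=\Psi_\mu(\delta)$ for $\delta\ge\delta_*$. Indeed, a cube of side $\delta$ either loses no mass or keeps at least $1/(N\delta_*^{2s})\ge1/(N\delta^{2s})$.

A ball of radius $\delta_*$ meets at most $3^d$ cubes of $\mathcal Q_{\delta_*}$. So Lemma 3 gives $\varepsilon_{N\omega}\gtrsim\delta_*^s$ everywhere. The total mass of $\omega$ is at most $\delta_*^{s\alpha}$, and hence $\omega(\varepsilon_{N\omega}\le t)\lesssim t^\alpha$.

Apply Lemma 2 with $\Lambda=N\omega$ and $\nu=\mu$. Sampling from the resulting $\pi$ has intensity $N\pi\le\Lambda$ off $z$, as required. By Lemmas 3 and 4, the minimax risk is at least a constant times

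$$
\int\varepsilon_{N\omega}\,d\omega\gtrsim\int r_\omega^s\,d\omega\gtrsim\sum_{\delta\ge\delta_*}\delta^s\Psi_\omega(\delta).
$$

Together with (17), this proves (b). ∎

## Appendix E. Proof of Theorem 6: Convergence Rate of the Adaptive Regression

The lower bound follows from Theorem 5 and Lemma 3. By the conditional form of Theorem 1(a), it remains to prove

$$
\mathbb E\int\hat\varepsilon^2d\mu\lesssim\int r^{2s}d\mu,\qquad r=r_\mu.\tag{18}
$$

We use a leave-one-out leverage argument, as Forster and Warmuth [24] did for linear regression.

Let $X_0,\dots,X_N$ be i.i.d. from $\mu$, and put

$$
e_i=\max\Big\{g(X_i):g\in\mathcal H,\ \sum_{l\ne i}g(X_l)^2\le1\Big\}.\tag{19}
$$

By exchangeability, each $\mathbb Ee_i^2$ equals the left side of (18). Take the cells $\Omega_1,\dots,\Omega_n$ and centers $z_j$ of Lemma 4. If $X_i$ lies in no cell, then $e_i\le1\le(2r(X_i))^s$.

Fix a cell $\Omega_j$, and let $I=\{i:X_i\in\Omega_j\}$. Consider the orthogonal projection of $\mathbb R^I$ onto the vectors $(P(X_l))_{l\in I}$, where $P$ is a polynomial of degree at most $m$. Its diagonal entries $\ell_i$ satisfy

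$$
\sum_{i\in I}\ell_i\le D,\qquad P(X_i)^2\le\ell_i\sum_{l\in I}P(X_l)^2.
$$

For $i\in I$, let $g$ attain (19), and let $P$ be its Taylor polynomial at $z_j$. We have $\sum_{l\in I}g(X_l)^2\le2$. Since $\|y-z_j\|<3r(y)$ on $\Omega_j$, we also have $|g-P|\lesssim r^s$ there. Therefore

$$
e_i^2\lesssim r(X_i)^{2s}+\ell_i\Big(1+\sum_{l\in I}r(X_l)^{2s}\Big).
$$

Summing over all points gives $\sum_{i=0}^Ne_i^2\lesssim n+\sum_{i=0}^Nr(X_i)^{2s}$. Lemma 4 with $p=2s$ gives $n\le4^sN\int r^{2s}d\mu$. Taking expectations and dividing by $N+1$ proves (18). ∎

## Appendix F. Technical Lemmas and Proofs

In Lemmas 3 and 4, $\mu$ has mass at most one and $r=r_\mu$.

**Lemma 3.** *If $0<h\le1$ and $Nh^{2s}\mu(B(x,h))\le3^d$, then $\varepsilon_{N\mu}(x)\gtrsim h^s$. In particular, $\varepsilon_{N\mu}\gtrsim r^s$.*

*Proof.* Fix a smooth $\varphi$ supported in $B(0,1)$, with $0\le\varphi\le1$ and $\varphi(0)=1$. A fixed small multiple of $h^s\varphi((\cdot-x)/h)$ belongs to $K_{N\mu}$. For the second claim, take $h=r(x)/2$. ∎

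**Lemma 4.** *The set $\Omega=\{r\le\frac12\}$ has a finite Borel partition $\Omega_1,\dots,\Omega_n$, with centers $z_j$, such that $\|y-z_j\|<3r(y)$ and $r(z_j)\le r(y)$ for $y\in\Omega_j$. For every $p>0$,*
$$
\sum_{j=1}^nr(z_j)^{p-2s}\le2^pN\int r^p\,d\mu.\tag{20}
$$
*Furthermore, $\sum_\delta\delta^s\Psi_\mu(\delta)\lesssim\int r^s\,d\mu$.*

*Proof.* Inclusion of balls shows that $r$ is 1-Lipschitz. Every $y\in\Omega$ has $\mu(B(y,\frac12))\ge1/N$, so $\Omega$ is bounded and hence compact.

Choose $z_j$ to minimize $r$ on what remains of $\Omega$. Remove the set $\Omega_j$ of remaining points $y$ with $\|y-z_j\|<3r(y)$, and repeat. The remainder is compact at each stage.

Write $r_j=r(z_j)$. For $i<j$, we have $r_i\le r_j$ and $\|z_i-z_j\|\ge3r_j$. So the balls $B(z_j,r_j)$ are disjoint. Each has mass at least $1/(Nr_j^{2s})\ge1/N$, and the procedure therefore stops.

On $B(z_j,r_j)$ we have $r\ge r_j/2$. Otherwise, a point $y$ of this ball with $r(y)<r_j/2$ would lie in some $\Omega_i$ with $i<j$. That would give $\|z_i-z_j\|<3r(y)+r_j<3r_j$, a contradiction. Integrating $r^p$ over the disjoint balls proves (20).

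The set $\{r\le\delta/2\}$ is covered by the balls $B(z_j,3\delta/2)$ with $r_j\le\delta$. Each of these meets at most $4^d$ cubes of $\mathcal Q_\delta$. Hence

$$
\Psi_\mu(\delta)\le\mu(r>\delta/2)+\frac{4^d\,\#\{j:r_j\le\delta\}}{N\delta^{2s}}.
$$

Multiply by $\delta^s$ and sum over $\delta$. The result is at most a constant times $\int r^sd\mu+N^{-1}\sum_jr_j^{-s}$. Now apply (20) with $p=s$. ∎

**Lemma 5.** *There is $C_2=C_2(s,d)\ge1$ such that, if $X,X_1,\dots,X_N$ are i.i.d. from any distribution and $Q\in\mathcal Q_\delta$, then*
$$
\mathrm P\big(X\in Q,\ \hat\varepsilon(X)>C_2\delta^s\big)\le\frac{2D}{N\delta^{2s}}.
$$

*Proof.* Put $X_0=X$ and $k=\lceil\delta^{-2s}\rceil$, and define $e_i$ by (19). Represent each $X_i\in Q$ by its vector of monomials of degree at most $m$.

From these vectors, select a basis of their span with maximal volume. This is a barycentric spanner in the sense of [23]. By Cramer's rule, every other vector is a combination of the selected ones with coefficients in $[-1,1]$. Remove the selected indices and repeat, for $k$ rounds or until none remain. At most $Dk$ indices are removed.

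Suppose the index $i$ survives. For each of the $k$ removed groups $I$, every polynomial $P$ of degree at most $m$ satisfies $|P(X_i)|\le\sum_{l\in I}|P(X_l)|$. Apply this to the Taylor polynomial of $g\in\mathcal H$ at the center of $Q$:

$$
|g(X_i)|\le\sum_{l\in I}|g(X_l)|+C\delta^s.
$$

Let $g$ attain (19), and average over the $k$ disjoint groups. The Cauchy–Schwarz inequality gives $e_i\le\sqrt{D/k}+C\delta^s\le C_2\delta^s$.

Thus at most $Dk$ indices satisfy both $X_i\in Q$ and $e_i>C_2\delta^s$. By exchangeability, the probability in the lemma is at most $Dk/(N+1)\le2D/(N\delta^{2s})$. ∎

## References

[1] P. Zhao and L. Lai, "Minimax rate optimal adaptive nearest neighbor classification and regression," arXiv:1910.10513.

[2] J.-Y. Audibert and A. B. Tsybakov, "Fast learning rates for plug-in classifiers," *Ann. Statist.*, 2007.

[3] K. Chaudhuri and S. Dasgupta, "Rates of convergence for nearest neighbor classification," *NIPS*, 2014.

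[4] S. Gadat, T. Klein and C. Marteau, "Classification in general finite dimensional spaces with the k-nearest neighbor rule," *Ann. Statist.*, 2016.

[5] T. I. Cannings, T. B. Berrett and R. J. Samworth, "Local nearest neighbour classification with applications to semi-supervised learning," *Ann. Statist.*, 2020.

[6] S. Kpotufe and G. Martinet, "Marginal singularity and the benefits of labels in covariate-shift," *Ann. Statist.*, 2021.

[7] H. W. J. Reeve, T. I. Cannings and R. J. Samworth, "Adaptive transfer learning," *Ann. Statist.*, 2021.

[8] R. Pathak, C. Ma and M. J. Wainwright, "A new similarity measure for covariate shift with applications to nonparametric regression," arXiv:2202.02837.

[9] P. Zamolodtchikov, "A minimax theory of nonparametric regression under covariate shift," arXiv:2603.05897.

[10] Y. Wang, N. Deb and D. Mukherjee, "Phase transition in nonparametric minimax rates for covariate shifts on approximate manifolds," arXiv:2507.00889.

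[11] S. Gaïffas, "Uniform estimation of a signal based on inhomogeneous data," *Statist. Sinica*, 2009.

[12] J. Schmidt-Hieber and P. Zamolodtchikov, "Local convergence rates of the nonparametric least squares estimator with applications to transfer learning," arXiv:2204.05003.

[13] R. Pathak, M. J. Wainwright and L. Xiao, "Noisy recovery from random linear observations: Sharp minimax rates under elliptical constraints," *Ann. Statist.*, 2024.

[14] D. Krieg and M. Sonnleitner, "Random points are optimal for the approximation of Sobolev functions," arXiv:2009.11275.

[15] I. A. Ibragimov and R. Z. Khasminskii, "On nonparametric estimation of the value of a linear functional in Gaussian white noise," *Theory Probab. Appl.*, vol. 29.

[16] D. L. Donoho, "Statistical estimation and optimal recovery," *Ann. Statist.*, 1994.

[17] J. Sacks and D. Ylvisaker, "Linear estimation for approximately linear models," *Ann. Statist.*, 1978.

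[18] T. B. Armstrong and M. Kolesár, "Optimal inference in a class of regression models," *Econometrica*, 2018.

[19] O. Anava and K. Levy, "k\*-nearest neighbors: From global to local," *NIPS*, 2016.

[20] C. Fefferman, "A sharp form of Whitney's extension theorem," *Ann. of Math.*, 2005.

[21] C. Fefferman and B. Klartag, "Fitting a $C^m$-smooth function to data II," *Rev. Mat. Iberoam.*, 2009.

[22] J. Carruth, A. Frei-Pearson, A. Israel and B. Klartag, "A coordinate-free proof of the finiteness principle for Whitney's extension problem," *Rev. Mat. Iberoam.*, 2020.

[23] B. Awerbuch and R. Kleinberg, "Online linear optimization and adaptive routing," *J. Comput. System Sci.*, 2008.

[24] J. Forster and M. K. Warmuth, "Relative expected instantaneous loss bounds," *J. Comput. System Sci.*, 2002.

[25] A. B. Tsybakov, *Introduction to Nonparametric Estimation*. Springer, 2009.

[26] F. John, "Extremum problems with inequalities as subsidiary conditions," in *Studies and Essays Presented to R. Courant*, 1948.
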